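# A Seeded Growth Scheme for Zeolite Structure Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a scheme that determines a crystal structure from its powder pattern, and we prove that it succeeds in polynomial time. For any framework with $n$ unique atoms in a large cell, slightly displaced at random, the scheme needs about $n^{1+\epsilon}$ noisy intensities. No peak need be resolved, and neither the cell nor the space group need be known. For cells of any size, we show that almost every structure with at least four unique atoms in general positions is determined by its exact pattern and its density. The results are theoretical, and they require a wider range of scattering vectors than experiments now provide.

## I. Introduction

A new zeolite usually arrives as a powder, and little can be said about its uses until its structure is known. The powder pattern discards the phases of the reflections and superposes those with nearly equal scattering angles. Two questions follow. Does the pattern still determine the structure? If so, can the structure be found without an exponentially long search?

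Deem and Newsam minimized a real-space figure of merit by simulated annealing [1]. Falcioni and Deem added biased moves and parallel tempering, and they solved every known framework that they attempted, with up to 17 unique T-atoms [2]. Their method takes the cell, space group, and density as input. The FOCUS algorithm and charge flipping, aided by electron microscopy, later solved frameworks with 24 unique T-atoms [3,4]. Generative models are a recent alternative, but in a 2026 benchmark the best of them recovered 12% of structures from unseen prototypes on the first try [5]. None of these methods comes with a proof of success or a polynomial bound on the time to solution.

Rigorous results exist for neighboring problems. A finite set of $n$ scatterers can be recovered from roughly $n^2$ noise-free Fourier intensities, provided that these are not averaged over orientation [6,7]. Beinert and Rezaei ask whether fewer measurements suffice and whether noise can be tolerated [7]. For periodic signals on a prescribed random support, global stability has recently been proved with of order $n^2$ intensities [8]. Bendory and Edidin list noise and provable algorithms among the open problems of crystallographic phase retrieval [9].

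A second line of work starts from unassigned interatomic distances. These determine a generic finite cluster [10], which can be built by finding a small core and adding atoms to it [11,12]. This buildup has been proved correct for exact distances and no symmetry [13]. Finite precision has been treated in one dimension [14]. A generic periodic set is determined by its lattice and its distances when the distances are grouped by atom [15], but a powder pattern does not supply that grouping.

In this paper we answer both questions for powder data, in all 230 space groups. To our knowledge, Theorem 1 is the first polynomial-time guarantee for this problem, and Theorem 2 is the first proof of generic uniqueness. We borrow the plan of core and buildup from Refs. [11–13]. The new step is to make it work when the distances are known only slightly more precisely than their mean spacing, so that chance coincidences are common. Section II constructs a figure of merit from the data, and Section III describes the growth. Section IV contains the theorems and their proofs. Section V treats the scope and limitations of the results, and Section VI concludes.

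## II. The Figure of Merit

We start from any set of *sites* invariant under a space group $G$. The translation lattice is $L$, the primitive cell has volume $V$, and the shortest lattice vector has length $\ell$. We ask only that the sites be at least a unit length apart and that every ball of radius $b$ contain a site. The second condition bounds the pore size. The sites may hold T-atoms, oxygens, cations, or ordered templates, with scattering powers $1\le w_p\le w$ that are constant on each orbit of $G$. There are $n$ orbits. A site is *general* if only the identity fixes it, and *special* otherwise.

Distinct structures can have identical patterns [16], so no method can succeed on every input. We therefore follow the approach of smoothed analysis [17]. One site in each general orbit is displaced, independently and uniformly within a ball of radius $\sigma\le1/4$, and its images follow by symmetry. Special sites stay fixed. The resulting positions are the *atoms* of a perfectly periodic crystal $X$. They are at least $1/2$ apart.

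Let $F_{\mathbf h}=\sum_{p\in\rm cell}w_pe^{i\mathbf h\cdot p}$, and let $\phi$ be a normalized Gaussian of any fixed standard deviation $\lambda$. After correction for form factors and geometry, the powder pattern is

$$
\begin{aligned}
J(q)&=\frac{2\pi^2}{V}\sum_{\mathbf h}|F_{\mathbf h}|^2\,\frac{\phi(q-|\mathbf h|)-\phi(q+|\mathbf h|)}{|\mathbf h|}\\
&=\sum_{p\in\rm cell}\ \sum_{p'\in X}w_pw_{p'}\,e^{-\lambda^2d^2/2}\,\frac{\sin qd}{d},\qquad d=|p-p'| .
\end{aligned}\tag{1}
$$

The first sum is over the reciprocal lattice, and the second line follows by Poisson summation. The terms with $\mathbf h=0$ or $d=0$ are defined as limits.

We fix $0<\epsilon\le1/2$. The letters $C$ and $c$ denote positive constants that depend only on $\epsilon,b,\sigma,w$, and $\lambda$. Since $|G/L|\le48$, we have $c\ell^3\le V\le Cn$. Until Theorem 2, we assume that $\ell$, and hence $n$, exceeds any constant that we need. We set

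$$
\delta=n^{-1-\epsilon},\qquad \tau=\frac{\delta}{\ln n},\qquad \Delta=\frac{2\pi}{\ln n},\qquad M=\Big\lceil\frac{\ln n}{\tau\Delta}\Big\rceil=O(n^{1+\epsilon}\ln^3n). \tag{2}
$$

We will use only the distances below a constant $R$, fixed in Section III. Let $a=e^{-\lambda^2R^2/2}/R$. The data are

$$
J_j=J(j\Delta)+\eta_j+\zeta_j,\qquad j=1,\dots,M. \tag{3}
$$

The $\eta_j$ are arbitrary errors with $|\eta_j|\le a/20$. The $\zeta_j$ are independent, centered Gaussian errors with variance at most $n$.

A *label* is a $G$-orbit of pairs of distinct sites at most $R+3$ apart. Its *ends* are the orbits of the two sites, and its *length* is the distance between the corresponding atoms. Each orbit is an end of $O(1)$ labels, so there are $O(n)$ labels. The usual pair distribution function [18] gives their lengths.

**Lemma 1.** *With probability at least $1-1/n$, the data yield a set $\mathcal D$ that contains $0$ and every interatomic distance up to $R$. Every nonzero element of $\mathcal D$ is within $\delta$ of the length of a label.*

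*Proof.* At the multiples $r$ of $\tau$ in $[1/4,R+1]$, compute

$$
S(r)=\frac{4\Delta\tau}{\sqrt{2\pi}}\sum_{j=1}^M J_j\sin(j\Delta r)\,e^{-(j\Delta\tau)^2/2}. \tag{4}
$$

The $\eta_j$ contribute at most $a/10$. The $\zeta_j$ contribute a Gaussian of variance $O(n\Delta\tau)=O(n^{-\epsilon})$, which stays below $a/20$ in magnitude at all these $r$ with the stated probability. Since $|J(q)|\le Cn(1+q)$, extending the noise-free sum to $j=\infty$ changes it by $o(1)$.

By Poisson summation, a pair at distance $d$ contributes to the extended sum

$$
w_pw_{p'}e^{-\lambda^2d^2/2}\,\frac{\Theta(r-d)-\Theta(r+d)}{d},\qquad \Theta(v)=\sum_{i\in\mathbb Z}e^{-(v+i\ln n)^2/2\tau^2}.
$$

The pairs with $d=0$ or $d\ge\frac12\ln n$ contribute $o(1)$ in total. For the other pairs, all terms except $i=0$ in $\Theta(r-d)$ likewise sum to $o(1)$. Thus, to within $a/5$, $S$ is a sum of positive Gaussians of width $\tau$ centered at the distances. Their heights sum to $O(n)$, and each with $d\le R$ has height at least $a$.

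It follows that $S(r)>a/2$ within $\tau/2$ of a distance $d\le R$, while $S(r)<a/2$ farther than $\delta/2$ from all distances. We take $\mathcal D$ to consist of $0$ and the intervals $[r-\tau,r+\tau]$ with $S(r)>a/2$. ∎

The figure of merit of a trial cluster $Y=(y_1,\dots,y_k)$ is

$$
H(Y)=\max_{i<j}\ \operatorname{dist}\big(|y_i-y_j|,\mathcal D\big). \tag{5}
$$

It contains no fitted potentials and makes no reference to the cell or the symmetry.

## III. The Seeded Growth

The scheme chooses at random a cluster with small $H$ and then extends it one patch at a time. We first fix the sizes of the patches and clusters.

Throughout, rigid motions include reflections. We often use *trilateration* on a tetrahedron of volume at least $1/2$ and diameter at most $R$. Errors of size $e$ in its edge lengths determine it to within $O(e)$, up to a rigid motion. Errors of size $e$ in its vertices, and in their distances to a point within $R$, determine that point to within $O(e)$. Both facts hold because the Gram matrix of three edges has a bounded inverse.

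Put $m=5\lceil7/\epsilon\rceil$. A ball of large radius $\rho$ holds at least $c\rho^3$ atoms, of which $O(\rho^2)$ are within a distance 2 of any given plane. Only $O(\rho^2)$ are special. Indeed, two operations with the same linear part and with fixed points in the ball differ by a lattice vector of length at most $4\rho<\ell$, and so coincide. The special atoms in the ball therefore lie on at most 47 planes. We may thus fix a constant $\rho\ge1$ with the following property.

> **(B)** Every ball of radius $\rho$ contains more than $240m$ general atoms farther than 2 from any given plane.

Next put

$$
A=\lceil6/\epsilon\rceil,\qquad f=\lceil20/\epsilon\rceil,\qquad s=48m+3+f^2 .
$$

A graph on $k$ vertices with no complete bipartite subgraph $K_{4,s}$ has $O_s(k^{7/4})$ edges [19]. We fix $k$ so that every graph on $k$ vertices with more than $[(k-1)/(2A)]^2$ edges contains a $K_{4,s}$.

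Choose points $\theta_1,\dots,\theta_k$ with no four coplanar and all distances different. Dilate them until every cluster with $|y_i-\theta_i|\le b+1$ has two properties: all its tetrahedra have volume at least 1, and its distances exceed 1 and differ from one another by at least 1. Let $\rho'$ bound the $|y_i|$ in such clusters, and set $R=2\rho+2\rho'+10$.

A *seed* is such a cluster on the grid $\delta\mathbb Z^3$ with $H(Y)\le2\delta$. Two seeds *clash* if a distance in one is within $6\delta$ of a distance in the other. We run through all seeds, keeping each one that clashes with none already kept. We then pick a kept seed uniformly at random. This thinning prevents a few troublesome distances from dominating the choice.

A growth step starts from a list of points, the *anchors*, and a center $z$. It uses two tolerances $\alpha<\beta$, constant multiples of $\delta$ that are fixed in Section IV.

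1. **Vote.** Accept each grid point within $\rho+1$ of $z$ whose distance to every anchor is within $2\alpha$ of $\mathcal D$. Among accepted points closer than $1/4$, keep one. This test is a radial form of Buerger's minimum function [20].
2. **Measure.** Call a pair of kept points *sharp* if the part of $\mathcal D$ within $2\beta$ of their separation has diameter at most $2\delta$. Record any element of that part as their distance.
3. **Rebuild.** Find four mutually sharp points, the *base*, spanning a volume of at least 1. For each kept point, find four points that are sharp with it and with the whole base, and that span a volume of at least 1. Compute new coordinates by trilateration from the recorded distances alone. Align the new base with the old one.

The rebuilt points are the anchors of the next step. We start with the seed as anchors and $z=0$. To reconstruct a ball of radius $D$, we visit all integer centers with $|z|\le D+1$. Each is reached from the origin by a chain of at most $3(D+1)$ unit steps.

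## IV. Results

**Theorem 1.** *Let $1\le D\le\sqrt n$. With probability at least $1-C(\ell^{-1}+n^{-\epsilon/8})$, the points returned lie, after one rigid motion, within $CD^2n^{-1-\epsilon}$ of atoms of $X$. Every atom in a ball of radius $D$ is found. The running time is polynomial in $n$, with an exponent that depends only on $\epsilon$.*

The probability is over the displacements, the noise, and the choice of seed. For a cell with comparable edges, $\ell$ is of order $n^{1/3}$. A ball with $D=O(n^{1/3})$ then contains the whole cell, and the error is $O(n^{-1/3-\epsilon})$.

We first show that the vote is reliable and then that the seed is real. Both arguments use the fact that a spherical shell of thickness $O(\delta)$ meets a displacement ball in a volume $O(\delta)$.

Let $t=K\delta$, with $K\ge1$ a constant. A general atom $x$ has a *false match* at a point $u$ if the length of some label is within $t$ of $|u-x|$. We exempt the label of $(x,p)$ when $p$ is an atom within $1/8$ of $u$. There is at most one such $p$.

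**Lemma 2.** *With probability at least $1-C/n$, for every $u\in\mathbb R^3$, fewer than $48m$ general atoms within $R$ of $u$ have a false match at $u$.*

*Proof.* Suppose that $48m$ do. Since $\ell>2R$, at most 48 belong to any one orbit, so we can choose $m$ from different orbits. Move $u$ to the nearest point of a fixed $\delta$-net of $\mathbb R^3/L$, which has $O(n\delta^{-3})$ points. This replaces $t$ by $2t$ and $1/8$ by $1/10$. For each net point there are $O(1)$ choices of the $m$ sites.

Consider one of these atoms, $x$, with all other orbits frozen. There are three kinds of label.

- *Neither end is the orbit of $x$.* There are $O(n)$ such labels, and each matches with probability $O(\delta)$.
- *One end is the orbit of $x$.* There are $O(1)$ such labels $(x,p)$, and a false match requires $|p-u|\ge1/10$. Then $|u-x|^2-|p-x|^2$ is affine in $x$, with gradient at least $1/5$. It is $O(\delta)$ with probability $O(\delta)$.
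- *Both ends are the orbit of $x$.* There are $O(1)$ such labels $(x,gx)$. The linear part of $g$ has an eigenvector with eigenvalue $\pm1$. Along it, $|u-x|^2-|x-gx|^2$ is quadratic with leading coefficient $1$ or $-3$. It is $O(\delta)$ with probability $O(\sqrt\delta)$.

The total probability is $O(n^{-\epsilon})$.

Now choose one false label for each of the $m$ atoms. Join two atoms when the label of either has an end in the orbit of the other. Every subgraph has average degree at most 4, so the graph is 5-colorable. Some $m/5$ atoms are therefore mutually unjoined.

For a fixed choice of these $m/5$, freeze all other orbits. The event that one of them has a false match by a label avoiding the others depends only on its own displacement, so these events are independent. The union bound gives $Cn\delta^{-3}n^{-\epsilon m/5}\le Cn^{5.5-7}$. ∎

Fix $\gamma\le1$ so small that no tetrahedron of volume at least $1/2$ and diameter at most $R$ fits in a slab of width $\gamma$. A set of atoms is *spread* if at least $48m$ of its general atoms lie outside any given slab of this width. Put $C_1=4(2R+1)/\gamma$.

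**Lemma 3.** *Assume the conclusions of Lemmas 1 and 2. Let the anchors approximate a spread set of atoms to within $e$, where $\delta\le e\le t/4$. Suppose that $u$ is within $R$ of all these atoms, and that its distance to every anchor is within $2e$ of $\mathcal D$. Then $u$ is within $C_1e$ of an atom.*

*Proof.* For each atom $x$ of the set, $|u-x|$ is within $4e$ of zero or of the length of a label. In the first case we are done. Otherwise, Lemma 2 shows that there is an atom $p$ within $1/8$ of $u$, and that
$$\big||u-x|-|p-x|\big|\le4e$$
for all but fewer than $48m$ of the general $x$. Those $x$ lie in a slab of width $4e(2R+1)/|u-p|$ about the plane bisecting $u$ and $p$. Since the set is spread, this width exceeds $\gamma$. ∎

We turn to the seed. Recall that the Cayley–Menger determinant of five points is a nonzero homogeneous quartic in their ten squared distances, and that it vanishes for points in $\mathbb R^3$. Let $R_*=(k^2+1)(R+3)$. An orbit is *regular* if three conditions hold around one of its sites.

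1. The sites within $2R_*$ are general and belong to different orbits.
2. The length of each label joining two sites within $R_*$ differs from the length of every other label by more than $11\delta$.
3. Insert into the Cayley–Menger determinant the squared lengths of any ten different pairs of atoms with sites within $R_*$. The result is either the zero polynomial in the positions or greater than $\sqrt\delta$ in magnitude.

A label is *regular* if both its ends are.

**Lemma 4.** *The expected number of irregular orbits is at most $Cn(\ell^{-1}+n^{-\epsilon/8})$.*

*Proof.* Condition 1 fails only if some $g\ne1$ moves the site by at most $4R_*$. Consider a ball of radius $\ell/10$. As in Section III, at most one operation with each linear part $Q$ moves a point of the ball by so little. If $g\neq1$, then $Q\ne I$ has order at most 6, so $I-Q$ has a singular value of at least 1. The points concerned therefore lie in at most 47 slabs of bounded width. These hold $O(\ell^2)$ of the at least $c\ell^3$ sites in the ball. Averaging over the center of the ball gives $O(n/\ell)$ orbits.

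Suppose that condition 1 holds. A label in condition 2 is then the only label with its two ends. Given any other label, one of these ends can be moved without changing that label's length. Condition 2 therefore fails with probability $O(n\delta)$.

For condition 3 we use the inequality of Carbery and Wright [21]. For a nonzero polynomial $P$ of degree at most $d$ and the uniform measure on a convex body, it states that
$$\Pr(|P|\le v\|P\|_2)\le C'd\,v^{1/d},$$
with $C'$ an absolute constant. Here $d=8$, and there are at most 60 variables. The terms of top degree have integer coefficients, so $\|P\|_2\ge c$. There are $O(1)$ polynomials, and condition 3 fails with probability $O(\delta^{1/16})=O(n^{-\epsilon/8})$. ∎

Each distance in a seed is within $3\delta$ of the length of some label, and we assign it one such label. Different pairs in a seed receive different labels.

**Lemma 5.** *With probability at least $1-C/n$, every seed whose labels are all regular contains $48m+3$ points that lie, after a rigid motion, within $C\delta$ of distinct general atoms.*

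*Proof.* We regard labels as edges between orbits. For fixed numbers $r_1,\dots,r_j$,

$$
\Pr\big(\text{some forest of $j$ labels on general orbits matches } r_1,\dots,r_j \text{ to within }3\delta\big)\le(Cn^{-\epsilon})^j. \tag{6}
$$

Indeed, there are $(Cn)^j$ choices of labels, and integrating over the displacement of one leaf at a time gives a factor $C\delta$ for each. The bound also holds conditionally on any orbits that the forest is required to avoid.

By condition 1, the labels of our seed form a simple graph $\mathcal G$. We proceed in four steps.

*The labels involve few orbits.* There are $O(\delta^{-3k})=O(n^{4.5k})$ candidate seeds on the grid. By Eq. (6), the probability that any of them matches a forest of $Ak$ labels is $O(n^{4.5k-6k})$. We exclude this event. If the components of $\mathcal G$ have $v_i$ vertices and $e_i$ edges, then $\sum_i(v_i-1)<Ak$.

*One component is large.* Since $e_i\le(v_i-1)^2$,

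$$
\frac{k(k-1)}2=\sum_ie_i\le\sqrt{e_{\max}}\sum_i(v_i-1)<Ak\sqrt{e_{\max}} .
$$

By the choice of $k$, the seed contains four points and $s$ further points whose $4s$ cross distances all have labels in one component, $\Gamma$.

*That component labels a whole subcluster.* There are $O(n)$ connected sets of at most $k^2$ labels, and so $O(n)$ choices of $\Gamma$. There are $O(\delta^{-12})=O(n^{18})$ choices of the four points, and $O(1)$ assignments of labels of $\Gamma$ to the cross distances. Fix these choices, and freeze the orbits of $\Gamma$. Trilateration now leaves only $O(1)$ grid positions for the $s$ points.

Labels in other components avoid the frozen orbits. By Eq. (6), the probability that a forest of $f$ such labels matches distances among the $s$ points is $O(n^{-20})$. The sum over all choices is $O(1/n)$, and we exclude this event as well.

A simple graph with no forest of $f$ edges has fewer than $f^2$ edges. Hence fewer than $f^2$ pairs among the $s$ points have labels outside $\Gamma$. Deleting one point of each such pair leaves at least $48m+3$ points, all of whose mutual labels are in $\Gamma$.

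*The subcluster is real.* Starting at one site and following a spanning tree, we represent the orbits of $\Gamma$ by sites within $k^2(R+3)$ of the first. By condition 1, every label of $\Gamma$ joins two of these representatives. We thus have an injective map from pairs of points in the subcluster to pairs of atoms. The rest of the argument follows the treatment of exact distances in Refs. [10,13].

Take five points of the subcluster. Their Cayley–Menger determinant vanishes, so that of the ten image pairs is $O(\delta)$. By condition 3, it is the zero polynomial. This forces the ten pairs to form a complete graph $K_5$. Any other graph with ten edges has no subgraph of minimum degree 4, and so can be built by adding vertices of degree at most 3. The distances from a point to at most three generic points vary independently. The ten lengths would therefore fill an open set, on which the determinant cannot vanish.

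Every triangle in the subcluster is the intersection of two copies of $K_5$. Their images share exactly three edges, so triangles map to triangles. The pairs containing a point $y$ then map to pairs that meet two by two. There are at least four of them, so they share one atom, $\psi(y)$. The map $\psi$ is injective, since the three sides of a triangle have no common vertex. The pair $\{y,y'\}$ must therefore map to $\{\psi(y),\psi(y')\}$. All corresponding distances agree to within $3\delta$, and trilateration completes the proof. ∎

*Proof of Theorem 1.* We assume the conclusions of Lemmas 1, 2, and 5, and we first count the kept seeds.

For each regular orbit, take an atom $x$ in it and the atoms nearest to the points $x+\theta_i$. Translating by $-x$ and rounding to the grid gives a seed. This seed clashes with some kept seed, possibly itself. The two seeds then have labels whose lengths differ by at most $2\delta+6\delta+3\delta$, and by condition 2 these labels coincide.

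Each label occurs in this construction for only $O(1)$ orbits. The number of kept seeds is therefore at least $c$ times the number of regular orbits. On the other hand, kept seeds share no labels. If $N_{\rm irr}$ orbits are irregular, then $O(N_{\rm irr})$ kept seeds contain an irregular label. The chance of picking one is at most $CN_{\rm irr}/n$, whose mean is bounded by Lemma 4. We assume that the chosen seed has only regular labels.

By Lemma 5, this seed contains $48m+3$ general atoms to an accuracy $e_0=C\delta\ge\delta$. No four of them fit in a slab of width $\gamma$, so they are spread. By Lemma 3, every other point of the seed is within $C_1e_0$ of an atom.

We now fix the tolerances. Let $\alpha$ be a constant multiple of $\delta$ that exceeds $C_1e_0$. Let it also exceed the trilateration error in Step 3 when the recorded distances are accurate to $2\delta$. That error does not depend on $\beta$ or $t$. Put $\beta=C_1\alpha$ and $t=4\beta+\delta$.

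Suppose that the anchors approximate a spread set of atoms to within $\alpha$, after a rigid motion $\Phi$ of the crystal. We have just shown this for the seed. All distances used in the next step are less than $R$. The vote accepts the grid point nearest to each atom within $\rho$ of $z$. By Lemma 3, it accepts only points within $\beta$ of an atom.

The true distance of a pair lies in the part of $\mathcal D$ examined in Step 2, so every recorded distance is accurate to $2\delta$. If a general atom $x$ has no false match at an atom $p$, then all of that part lies within $\delta$ of $|x-p|$, and the pair is sharp. By Lemma 2, each point thus fails to be sharp with fewer than $48m$ general atoms.

The tetrahedra required in Step 3 therefore exist. We choose their vertices in turn, each farther than 2 from a plane through the earlier ones, which gives a volume above $4/3$. Each vertex must be sharp with at most five given points. This excludes fewer than $240m$ general atoms, so property (B) always leaves a choice.

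The rebuilt points approximate their atoms to within $\alpha$ after a new rigid motion $\Phi'$, and by (B) these atoms are spread. The induction continues, with no growth in the local error. The alignment of the bases gives

$$
|\Phi'x-\Phi x|\le C\delta\,(1+|\Phi x-z|).
$$

Summed over a chain of $O(D)$ steps, the drift anywhere in the region visited is $O(D^2\delta)=O(n^{-\epsilon})$. The patches therefore cover the ball of radius $D$, and repeated copies of an atom can be merged without ambiguity.

The scheme examines $O(\delta^{-3k})$ candidate seeds and $O(D^3\delta^{-3})$ grid points, each in polynomial time. The number $k$ depends only on $\epsilon$. ∎

Theorem 1 concerns large cells. Our second result places no condition on the cell.

**Theorem 2.** *Let $X$ have at least four general orbits. With probability one, the following holds. Any periodic crystal $X'$ of positive scatterers that has the same pattern $J$, up to scale, and the same number density is congruent to $X$. The lattice and symmetry of $X'$ may be arbitrary.*

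*Proof.* Apart from a term linear in $q$, Eq. (1) is the sine transform of a finite positive measure on the distances. Thus $X$ and $X'$ have the same set of distances.

Let $x_1,x_2,\dots$ represent the general orbits. Let $\mathbb K$ be the countable field of real numbers algebraic over the coefficients of the operations of $G$ and the coordinates of the special sites. With probability one, the $x_i$ satisfy no nonzero polynomial over $\mathbb K$. Every relation over $\mathbb K$ that holds numerically is then an identity.

Each squared distance is the value of a *distance polynomial* $|p-p'|^2$, which involves at most two of the $x_i$. Only finitely many quadratic parts occur. A distance polynomial with no quadratic part is constant.

Let $v$ be a lattice vector of $X'$. Every $j^2|v|^2$ is a squared distance, so the polynomial for $|v|^2$ has no quadratic part. Hence $|v|^2\in\mathbb K$, and we can rotate $X'$ so that its lattice lies in $\mathbb K^3$.

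Let $u$ be a difference of two points of $X'$, and let $P_j$ be the polynomial for $|u+jv|^2$. Then

$$
P_{j+1}-2P_j+P_{j-1}=2|v|^2 .
$$

The quadratic parts form an infinite arithmetic progression in a finite set, so they are equal. Thus $2u\cdot v=P_1-P_0-|v|^2$ is affine in the $x_i$ for every $v$, and so is $u$.

Some difference $u$ satisfies $|u|^2=|x_1-x_2|^2$. Being affine, it equals $Q(x_1-x_2)$ for a constant orthogonal matrix $Q$. After a rigid motion, we may therefore assume that $x_1,x_2\in X'$. Every point of $X'$ is now an affine function of the $x_i$ over $\mathbb K$. The difference of two points involves at most two of the $x_i$, because its squared length does. We use the following observation.

> If $x_i\in X'$ and $y\in X'$ does not involve $x_i$, then $y\in X$.

Indeed, $|x_i-y|^2=|x_i-p|^2$ identically for some atom $p$. If $p=gx_i$, the leading coefficient along a real eigenvector of the linear part of $g$ would be 0 or 4 rather than 1. So $p$ does not involve $x_i$, and the terms linear in $x_i$ give $y=p$.

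For $j=3,4$, the distance $|x_1-x_j|$ occurs in $X'$, so some $y\in X'$ involves $x_j$. Let $B_1$ and $B_2$ be the coefficient matrices of $x_1$ and $x_2$ in $y$. The difference $y-x_1$ shows that $B_1=I$ or $B_2=0$. The difference $y-x_2$ shows that $B_1=0$ or $B_2=I$. Hence either $B_1=B_2=0$ or $B_1=B_2=I$.

Take $j=3$. The inversion $y\mapsto x_1+x_2-y$ exchanges these two cases, so we may assume the first. Then $y$ is an atom of the third orbit, and we rename it $x_3$. For $j=4$, the second case is impossible, because $y-x_3$ would involve $x_1$, $x_2$, and $x_4$. So $X'$ also contains an atom of the fourth orbit, which we rename $x_4$.

Finally, any $y\in X'$ involves at most three of the $x_i$, since $y-x_1$ involves at most two. It misses one of $x_1,\dots,x_4$ and so belongs to $X$. The inclusion $X'\subseteq X$ forces the two lattices to share a three-dimensional sublattice. The set $X\setminus X'$ is then periodic with zero density, and so is empty. ∎

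## V. Discussion

The count of $n^2$ measurements in Refs. [6–8] reflects the number of interatomic vectors. Those results assume less about the packing than we do, but they use intensities that have not been averaged over orientation. A framework with bounded pores is already fixed by its $O(n)$ short distances, and our scheme looks at nothing else. This is why peak overlap does no harm. Broadening damps the long distances and changes the weights of the short ones by only a constant factor.

The number of intensities is nearly the least possible. With errors as in Eq. (3) and a polynomial range of $q$, each intensity carries $O(\ln n)$ bits. Locating the unique atoms to within $n^{-\epsilon}$ takes of order $n\ln n$ bits. The exponent $1+\epsilon$ therefore cannot be reduced below 1.

The scheme needs less prior information than that of Falcioni and Deem. It is given $n$ and the constants of the model, but no indexing, space group, or bond potentials. They set aside thirteen frameworks because of interrupted connectivity, templates, heavy cations, or unusual bond lengths. None of these features affects our proofs, provided that the atoms are ordered. Theorem 2 also supports a premise of all real-space methods, namely that a perfect fit identifies the structure. It applies to cells of ordinary size, such as that of ZSM-5 with its twelve general T-atoms.

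The limitations are substantial. We have run no computations, and we do not claim that the scheme outperforms parallel tempering on any known zeolite. The constants in Theorem 1 and the exponent of the running time are very large, so that theorem is a statement about scaling. The data must extend to $q$ of order $n^{1+\epsilon}\ln^2n$, whereas Ref. [2] uses a fixed range of low angles. We also treat the atoms as static points with a common form factor. Thermal motion would suppress the signal long before such $q$ are reached. Theorem 2 assumes exact data, and it says nothing about a particular nongeneric structure. Whether polynomial time is possible with a fixed range of $q$ remains open.

## VI. Conclusion

We have shown that, for slightly perturbed frameworks with large cells, structure solution from an idealized powder pattern can be carried out in polynomial time. A nearly linear number of noisy, fully overlapped intensities suffices in every space group. For cells of any size, almost every structure with at least four general orbits is determined by its exact pattern and density. The proof of the first result separates a costly search for one real cluster from a much cheaper growth that does not amplify local errors. Replacing the exhaustive search for the seed by biased Monte Carlo is a natural next step toward a practical method.
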